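\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\setlist{nolistsep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proba}{\mathbb{P}}

\begin{document}
\title{Comparing Experiments in Discounted Problems\\ by Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Renou and Venel (2024) show that one experiment is more valuable than another in all discounted problems exactly when it is $\delta$-sufficient for it. This note derives their characterization from a single least-squares fit. The proof is self-contained, treats finite and infinite horizons at once, and covers controlled information and time-varying states.
\end{abstract}

\section{Introduction}

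A decision-maker acts repeatedly, discounts payoffs, and does at least as well with a source of information $f$ as with a source $g$, whatever the payoffs are. Why should it then be possible to simulate $g$ from $f$? \citet{RV}, henceforth RV, prove that it is possible, provided that the simulation may mix dates. They call this property $\delta$-sufficiency. They establish the characterization when information is exogenous (their Theorem 2), when decisions affect later information (their Theorem 4), and when the state moves over time (their Theorem 5). We give a simpler proof of all three, for every horizon and every discount factor.\medskip

The difficult half is to produce a garbling. RV proceed in stages. Kuhn's theorem and a separation argument turn payoff comparisons into equalities between distributions of decisions. A problem in which the decision-maker announces a history of $g$ turns these equalities into a garbling. For an infinite horizon, the garblings obtained from a sequence of truncated problems must then be combined into one.\medskip

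We replace these stages with one minimization. We \emph{fit} the discounted law of $g$ by least squares, over garblings of $f$ that are allowed to lose probability mass. We \emph{test} the fit by using its residual as the payoff function for announcements. The first-order condition says that $f$ falls short of $g$ in this problem by at least the squared norm of the residual, so the residual vanishes. Finally, we \emph{count}. The two discounted laws have the same total mass, so an exact fit cannot have lost any.\medskip

Allowing mass to be lost is what keeps the argument short. Garblings into an infinite set of histories do not form a compact set, but garblings that may lose mass do. The best fit therefore exists for any horizon, and we never have to take a limit of garblings. With controls, $\delta$-sufficiency is a nonlinear condition on the garbling. A change of variables makes the fit linear again, and the same three steps apply.\medskip

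The closest papers besides RV are \citet{WW}, who treat exogenous information in terms of posterior beliefs, and \citet{deO}, who gives a short proof of Blackwell's theorem. We do not invoke Blackwell's theorem, Kuhn's theorem, or a separation or minimax theorem. The only topological fact we use is that a lower semicontinuous function attains its minimum on a non-empty closed subset of $[0,1]^{\mathbb N}$. The reader should bear in mind that the theorems are RV's, and that nearest-point arguments are classical. Section \ref{sec:lit} says what is borrowed and what is saved.

\section{An Introductory Example}

A variant of RV's opening example shows the residual at work. There are two states, $0$ and $1$, and two equally weighted dates. The source $f$ is silent at date 1 and reveals the state at date 2. The source $g$ sends at date 1 a signal $y$ that equals the state with probability $q\ge 1/2$, and adds nothing at date 2. It thus has four histories $(t,y)$. In state $\theta$, each has discounted probability $q/2$ if $y=\theta$, and $(1-q)/2$ otherwise.\medskip

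Let a user of $f$ imitate $g$ by announcing a uniformly drawn history at date 1, and the true state with a uniformly drawn $t$ at date 2. The discounted probabilities of the announcements are $3/8$ if $y=\theta$, and $1/8$ otherwise. When $q\le 3/4$, adding noise at date 2 makes the imitation exact.\medskip

When $q>3/4$, the imitation leaves a residual of $c:=(4q-3)/8$ if $y=\theta$, and $-c$ otherwise. Read as a payoff function, this residual rewards guessing the state. In that problem the imitation is an optimal strategy for $f$, and it guesses correctly with discounted probability $3/4$. Truthful announcements under $g$ are correct with probability $q$. Summed over the two states, the advantage of $g$ is $8c^2$, which is the sum of the eight squared residuals. So the failed imitation itself points to a problem in which $g$ beats $f$.

\section{Formulation of the Problem}

Dates are $t=1,\dots,T$, with $T\le\infty$. The set of states $\Theta$, the sets of signals $X_t$ and $Y_t$, and the set of decisions are finite. A discount factor is a probability distribution $\delta$ over dates. Some $\delta_t$ may be zero.\medskip

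\textbf{Experiments.} The experiment $f$ draws $x_t\in X_t$ with probability $f_t(x_t|x^{t-1},\theta)$, where $x^{t-1}=(x_1,\dots,x_{t-1})$. Let $H_t=X_1\times\dots\times X_t$ be its histories of date $t$, let $H$ be the disjoint union of the $H_t$, and let $f(h|\theta)$ be the probability of $h$. The experiment $g$ has signals in $Y_t$, and $E_t$, $E$ and $g(e|\theta)$ are the corresponding objects. We record the discounted laws as matrices:
\[
F(\theta,h):=\delta_t f(h|\theta)\quad(h\in H_t),\qquad G(\theta,e):=\delta_t g(e|\theta)\quad(e\in E_t).
\]

\textbf{Matrices.} A nonnegative matrix is \emph{stochastic} if every row sums to one, and \emph{substochastic} if every row sums to at most one. A \emph{garbling} is a stochastic matrix on $H\times E$. We write $\ip{u}{Q}$ for the sum of the entrywise products of $u$ and $Q$, and $\|u\|^2$ for $\ip uu$. A matrix whose columns are indexed by a subset of $E$ is extended by zeros.\medskip

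\textbf{Decision problems and strategies.} A decision problem is a finite set $A$ with a payoff function $u:\Theta\times A\to\mathbb R$. A strategy $\sigma$ for $f$ draws $a_t$ with probability $\sigma_t(a_t|a^{t-1},h)$ after $h\in H_t$. Strategies for $g$ are denoted $\tau$. The discounted law of decisions is
\[
Q_{f,\sigma}(\theta,a):=\sum_t\delta_t\,\proba_{\theta,f,\sigma}(\boldsymbol a_t=a),
\]
and the expected discounted payoff in state $\theta$ is $\sum_a u(\theta,a)Q_{f,\sigma}(\theta,a)$.

\begin{definition}\label{def:value}
We call $f$ \emph{more valuable} than $g$ if, in each decision problem, each strategy $\tau$ is matched by a strategy $\sigma$ whose expected discounted payoff is at least as high in every state.
\end{definition}

\section{Comparing Experiments}

\subsection{The Basic Case}

Given a strategy $\sigma$, let $\bar\sigma(h,a)$ be the probability that it chooses $a$ at date $t$ when it is fed the signals in $h\in H_t$. This probability does not involve $\theta$. Since signals do not depend on decisions,
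\begin{equation}\label{eq:Q}
Q_{f,\sigma}=F\bar\sigma,\qquad Q_{g,\tau}=G\bar\tau .
\end{equation}
Conversely, any stochastic matrix $\sigma$ on $H\times A$ is a strategy that ignores past decisions, and then $\bar\sigma=\sigma$.

\begin{theorem}[RV, Theorem 2]\label{th:basic}
For any $T\le\infty$ and any $\delta$, the three conditions below are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $f$ is more valuable than $g$.
\item In each decision problem, each $\tau$ is matched by a $\sigma$ with $Q_{f,\sigma}=Q_{g,\tau}$.
\item $\delta$-sufficiency: $G=F\gamma$ for some garbling $\gamma$.
\end{enumerate}
\end{theorem}

The passage from (1) to (3) fits on one line. Let $\gamma$ minimize $\|G-F\gamma\|^2$ among substochastic matrices, and let $u=G-F\gamma$. Then
\[
\ip uG\;\le\;\sup_{\gamma'}\,\ip u{F\gamma'}\;=\;\ip u{F\gamma}\;=\;\ip uG-\|u\|^2 .
\]
The inequality is (1), applied to truthful announcements, and the first equality is the first-order condition. Hence $u=0$. Appendix \ref{app:basic} gives the complete proof.

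\subsection{Controlled Information}\label{sec:control}

In RV's controlled model, the decision at date $t$ generates an observed control $k_t$ in a finite set $K_t$, and later signals depend on the controls.\medskip

\textbf{Experiments.} The kernels become $f_t(x_t|x^{t-1},k^{t-1},\theta)$. The set $H_t$ now consists of the histories $h=(x^t,k^{t-1})$. We write $h_s$ for the initial segment of $h$ at date $s$, and $hkx$ for $h$ followed by the control $k$ and the signal $x$. We put $f(h|\theta):=\prod_{s\le t}f_s(x_s|x^{s-1},k^{s-1},\theta)$ and keep the definition $F(\theta,h)=\delta_tf(h|\theta)$. The same conventions apply to $g$, whose histories are $e=(y^t,k^{t-1})$.\medskip

\textbf{Decision problems.} A problem is now a triple $(A,u,\kappa)$, where the \emph{control map} $\kappa$ draws $k_t$ with probability $\kappa_t(k_t|a_t,k^{t-1})$. Strategies observe past decisions, signals and controls. Definition \ref{def:value} now ranges over all such triples.\medskip

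\textbf{Control rules.} A control rule $\eta$ assigns a probability $\eta(h,\cdot)$ on $K_t$ to each $h\in H_t$. When controls are drawn from $\eta$, the discounted law of histories is
\[
F_\eta(\theta,h):=F(\theta,h)\rho_\eta(h),\qquad\text{where}\quad \rho_\eta(h):=\prod_{s<t}\eta(h_s,k_s).
\]
For a control map $\kappa$ and a nonnegative matrix $z$ on $H\times A$, let
\[
(\kappa\circ z)(h,k):=\sum_a z(h,a)\,\kappa_t(k|a,k^{t-1}),\qquad h=(x^t,k^{t-1}).
\]
This is a control rule when $z$ is stochastic. We use the same notation for $g$, with $E$ in place of $H$.\medskip

A \emph{test kernel} $\xi$ is a control map whose set of decisions is $E$. Let $I$ be the identity matrix on $E$, which represents truthful announcements. In RV's notation, $G_{\xi\circ I}(\theta,e)$ is $\delta_t\proba_{\theta,g,\xi}(e)$ and $F_{\xi\circ\gamma}(\theta,h)$ is $\delta_t\proba_{\theta,f,\xi\circ\gamma}(h)$.

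\begin{theorem}[RV, Theorem 4]\label{th:control}
For any $T\le\infty$ and any $\delta$, the three conditions below are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $f$ is more valuable than $g$.
\item In each problem $(A,u,\kappa)$, each $\tau$ is matched by a $\sigma$ with $Q_{f,\sigma}=Q_{g,\tau}$.
\item $\delta$-sufficiency: for each test kernel $\xi$, there is a garbling $\gamma$ with $G_{\xi\circ I}=F_{\xi\circ\gamma}\,\gamma$.
\end{enumerate}
\end{theorem}

The garbling appears twice in (3), once to produce announcements and once to steer the controls. The proof in Appendix \ref{app:control} takes $z(h,e)=\rho_{\xi\circ\gamma}(h)\gamma(h,e)$ as the unknown. The right-hand side of (3) is then $Fz$, and the constraints on $z$ are linear. Relaxing one of them to an inequality lets mass be lost. The lost mass makes no announcement, but it still generates controls and later signals.\medskip

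The proof has two by-products. First, whenever $\delta$-sufficiency fails, the residual for some $\xi$ gives an explicit problem in which $g$ beats $f$. Second, for finite $T$, $\delta$-sufficiency amounts to the feasibility of one finite linear program for each $\xi$. RV suggest searching for a fixed point instead.

\subsection{A Changing State}

Return to exogenous signals. Let the sequence of states have law $p$, let signals depend on that sequence, and let the payoff at date $t$ be $u(\theta_t,a_t)$. Redefine
\[
F(\theta,h):=\delta_t\proba_{p,f}(\boldsymbol\theta_t=\theta,\boldsymbol x^t=h),\qquad
Q_{f,\sigma}(\theta,a):=\sum_t\delta_t\proba_{p,f,\sigma}(\boldsymbol\theta_t=\theta,\boldsymbol a_t=a),
\]
and likewise $G$ and $Q_{g,\tau}$. Here ``more valuable'' compares the expected payoffs $\ip u{Q_{f,\sigma}}$ and $\ip u{Q_{g,\tau}}$. Equation \eqref{eq:Q} still holds, because decisions depend on the states only through the signals.

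\begin{theorem}[RV, Theorem 5]\label{th:moving}
With these definitions, conditions (1)--(3) of Theorem \ref{th:basic} remain equivalent.
\end{theorem}

\section{Related Literature and Discussion}\label{sec:lit}

The easy implications are proved here as in RV, who follow \citet{B51,B53}: compose the garbling with the strategy. The announcement problem also comes from these papers. What changes is the construction of the garbling. RV first prove (2) for all problems, by mixed strategies and separation when signals are exogenous, and without spelling this step out when they are controlled. For $T=\infty$, they then intersect a decreasing sequence of closed sets of garblings. That step needs a further argument, since the set of garblings is not compact and mass can escape to ever later histories. With controls, the escaping mass also affects later signals. Our proof goes directly from (1) to (3), has no separate case for $T=\infty$, and settles the escape of mass by counting.\medskip

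As RV observe, Theorem \ref{th:basic} can also be deduced from Blackwell's theorem for the mixtures $F$ and $G$. \citet{WW} use the same mixtures to rank distributions of posteriors in the convex order. This route leaves the construction of the garbling to the static theorem, which is needed for infinitely many signals when $T=\infty$, and it does not reach controlled information. Short proofs of the finite static theorem include \citet{Cremer}, \citet{LS}, \citet{deO} and \citet{PR}. For general signals, \citet[Lemma 4]{Wang} gives a concise proof using the posterior representation, weak compactness of joint laws, separation in the weak topology, and a finite approximation of the decisions. Appendix \ref{app:basic} does without this apparatus.\medskip

Our tools are old. Minimizing a distance is the textbook way to separate a point from a convex set, and it also drives \citet{B56}. For one date, our argument is essentially that textbook proof, and we claim no novelty there. Enlarging the set of kernels to gain compactness goes back to \citet{LeCam}. Lemma \ref{lem:forget} is the reduction to memoryless rules of \citet{DS}, and the variables $z$ are the realization plans of \citet{KM} and \citet{vS}. The contribution of this note is the relaxed least-squares problem, which yields all three theorems by the same three steps.

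\appendix
\section{Proofs}

\subsection{Proof of Theorems \ref{th:basic} and \ref{th:moving}}\label{app:basic}

Let $m=|\Theta|$ for Theorem \ref{th:basic} and $m=1$ for Theorem \ref{th:moving}. The matrices $F$ and $G$ are substochastic, and in each of them the columns of date $t$ have total mass $m\delta_t$. Put $\varepsilon_n:=2m\sum_{t>n}\delta_t$.\medskip

$(3)\Rightarrow(2)$. The strategy $\sigma=\gamma\bar\tau$ gives $Q_{f,\sigma}=F\gamma\bar\tau=G\bar\tau=Q_{g,\tau}$.\medskip

$(2)\Rightarrow(1)$. Equal discounted laws give equal payoffs.\medskip

$(1)\Rightarrow(3)$. \emph{Step 1: Fit.} The substochastic matrices form a convex subset of $[0,1]^{H\times E}$. It is closed, hence compact, because a row sums to at most one exactly when all its finite partial sums do. Since $F$ is summable, each entry of $F\gamma$ is continuous in $\gamma$. So $\|G-F\gamma\|^2$ is a sum of nonnegative continuous functions, hence lower semicontinuous, and it has a minimizer $\gamma$.

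Put $u:=G-F\gamma$. This matrix is absolutely summable, with entries in $[-1,1]$. For any substochastic $\gamma'$ and $0<\lambda\le1$, minimality gives $\|u-\lambda(F\gamma'-F\gamma)\|^2\ge\|u\|^2$. Expanding, dividing by $\lambda$ and letting $\lambda\to0$, we obtain
\begin{equation}\label{eq:foc}
\ip u{F\gamma'}\le\ip u{F\gamma}=\ip uG-\|u\|^2 .
\end{equation}

\emph{Step 2: Test.} Fix a finite $n\le T$. Consider the problem with decisions $A=E_1\cup\dots\cup E_n$ and payoff $u$. Let $\tau$ announce the current history up to date $n$, and a fixed decision afterwards. Dates up to $n$ contribute equally to $\ip u{Q_{g,\tau}}$ and $\ip uG$, and $|u|\le1$, so $\ip u{Q_{g,\tau}}\ge\ip uG-\varepsilon_n$. By (1), summed over states in the case of Theorem \ref{th:basic}, some $\sigma$ satisfies
\[
\ip u{F\bar\sigma}\ge\ip uG-\varepsilon_n .
\]
Taking $\gamma'=\bar\sigma$ in \eqref{eq:foc} gives $\|u\|^2\le\varepsilon_n$. Since $\inf_n\varepsilon_n=0$, we conclude that $G=F\gamma$.\medskip

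\emph{Step 3: Count.} Summing all entries of $G=F\gamma$ gives
\[
\sum_{\theta,h}F(\theta,h)\Big(1-\sum_e\gamma(h,e)\Big)=m-m=0 .
\]
Hence row $h$ of $\gamma$ sums to one unless $F(\cdot,h)=0$. Replacing the exceptional rows with arbitrary probabilities makes $\gamma$ a garbling and leaves $F\gamma$ unchanged.\qed

\subsection{Proof of Theorem \ref{th:control}}\label{app:control}

We first extend \eqref{eq:Q}. The lemma applies equally to $g$.

\begin{lemma}\label{lem:forget}
For each problem $(A,u,\kappa)$ and each strategy $\sigma$, there is a stochastic matrix $\bar\sigma$ on $H\times A$ with $Q_{f,\sigma}=F_{\kappa\circ\bar\sigma}\,\bar\sigma$. If $\sigma$ ignores past decisions, one may take $\bar\sigma=\sigma$.
\end{lemma}

\begin{proof}
In state $\theta$, the probability of reaching $h\in H_t$ and choosing $a$ is $f(h|\theta)w(h,a)$, where
\[
w(h,a):=\sum_{a^t:\,a_t=a}\ \prod_{s\le t}\sigma_s(a_s|a^{s-1},h_s)\prod_{s<t}\kappa_s(k_s|a_s,k^{s-1}).
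\]
So $Q_{f,\sigma}=Fw$. Let $\rho(h):=\sum_aw(h,a)$, and choose a stochastic $\bar\sigma$ with $w(h,\cdot)=\rho(h)\bar\sigma(h,\cdot)$. If $\sigma$ ignores past decisions, it is such a choice. We have $\rho=1$ on $H_1$, and summing out the last decision gives $\rho(hkx)=(\kappa\circ w)(h,k)=\rho(h)(\kappa\circ\bar\sigma)(h,k)$. Hence $\rho=\rho_{\kappa\circ\bar\sigma}$.
\end{proof}

$(3)\Rightarrow(2)$. Given $(A,u,\kappa)$ and $\tau$, define $\xi_t(k|e,k^{t-1}):=\sum_a\bar\tau(e,a)\kappa_t(k|a,k^{t-1})$. Take $\gamma$ from (3), and let $\sigma=\gamma\bar\tau$. Then $\xi\circ I=\kappa\circ\bar\tau$ and $\xi\circ\gamma=\kappa\circ\sigma$. By Lemma \ref{lem:forget},
\[
Q_{f,\sigma}=F_{\xi\circ\gamma}\,\gamma\bar\tau=G_{\xi\circ I}\,\bar\tau=Q_{g,\tau}.
\]

$(2)\Rightarrow(1)$. Equal discounted laws give equal payoffs.\medskip

$(1)\Rightarrow(3)$. Fix $\xi$ and write $G^*:=G_{\xi\circ I}$. Each row of $G^*$ puts mass $\delta_t$ on $E_t$. Define $\varepsilon_n$ as before, with $m=|\Theta|$.\medskip

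\emph{Step 1: Fit.} Let $Z$ be the set of all families of numbers $\rho(h)$, $\rho(h,k)$, $z(h,e)$ in $[0,1]$ such that, for all $t$, $h\in H_t$ and $k\in K_t$:
\begin{enumerate}[label=(\alph*)]
\item $\rho(h)=1$ if $t=1$;\quad $\sum_k\rho(h,k)=\rho(h)$;\quad $\rho(hkx)=\rho(h,k)$ for all $x$ if $t<T$;
\item $(\xi\circ z)(h,k)\le\rho(h,k)$;
\item $\sum_{e\in E_t}z(h,e)=\rho(h)$ if $\delta_t=0$.
\end{enumerate}
Condition (c) forbids losing mass at the dates that the count will not see. The set $Z$ is convex. It is also compact, since (a) and (c) involve finite sums and (b) can be checked on finite partial sums. To see that it is non-empty, proceed date by date: let $z(h,\cdot)$ put mass $\rho(h)$ on one element of $E_t$, and impose equality in (b).

Induction on $t$ in (a), and summation over $k$ in (b), give
\begin{equation}\label{eq:mass}
\sum_{h\in H_t}f(h|\theta)\rho(h)=1,\qquad \sum_e z(h,e)\le\rho(h).
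\end{equation}
Thus $Fz$ is substochastic. Date $t$ contributes at most $\delta_t$ to each of its entries, so these entries are continuous on $Z$. As in Appendix \ref{app:basic}, $\|G^*-Fz\|^2$ has a minimizer $(\rho,z)\in Z$, and $u:=G^*-Fz$ satisfies $|u|\le1$ and
\begin{equation}\label{eq:foc2}
\ip u{Fz'}\le\ip u{G^*}-\|u\|^2\qquad\text{for all }(\rho',z')\in Z.
\end{equation}

\emph{Step 2: Test.} Fix a finite $n\le T$, and take $A=E_1\cup\dots\cup E_n$ with payoff $u$. Let $r_t(a)=a$, unless $\delta_t=0$ and $a\notin E_t$, in which case $r_t(a)$ is some fixed element of $E_t$. Use the control map $\kappa_t(\cdot|a,k^{t-1}):=\xi_t(\cdot|r_t(a),k^{t-1})$.

Let $\tau$ announce the current history up to date $n$, and a fixed decision afterwards. Since $r_t$ fixes every element of $E_t$, the rules $\kappa\circ\tau$ and $\xi\circ I$ agree up to date $n$. So $\ip u{Q_{g,\tau}}\ge\ip u{G^*}-\varepsilon_n$, and (1) provides a strategy $\sigma$ with $\ip u{Q_{f,\sigma}}\ge\ip u{G^*}-\varepsilon_n$. Put $\eta=\kappa\circ\bar\sigma$ and, for $h\in H_t$,
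\[
\rho'(h)=\rho_\eta(h),\qquad \rho'(h,k)=\rho_\eta(h)\eta(h,k),\qquad z'(h,e)=\rho_\eta(h)\sum_{a:\,r_t(a)=e}\bar\sigma(h,a).
\]
Then (a) holds, (b) holds with equality, and (c) holds by the choice of $r_t$. As $r_t$ is the identity whenever $\delta_t>0$, Lemma \ref{lem:forget} gives $Fz'=Q_{f,\sigma}$. By \eqref{eq:foc2}, $\|u\|^2\le\varepsilon_n$ for every $n$. Hence $G^*=Fz$.\medskip

\emph{Step 3: Count.} Call $h$ \emph{full} if $\sum_ez(h,e)=\rho(h)$. By \eqref{eq:mass}, for each $\theta$,
\[
1=\sum_eG^*(\theta,e)=\sum_hF(\theta,h)\sum_ez(h,e)\le\sum_hF(\theta,h)\rho(h)=1 .
\]
So every $h\in H_t$ with $f(h|\theta)>0$ is full if $\delta_t>0$. If $\delta_t=0$, it is full by (c) and \eqref{eq:mass}.

Choose a garbling $\gamma$ with $z(h,\cdot)=\rho(h)\gamma(h,\cdot)$ at every full $h$. At such an $h$, the two sides of (b) have the same sum over $k$, so (b) is an equality:
\[
\rho(h,k)=\rho(h)\,(\xi\circ\gamma)(h,k).
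\]
If $f(h|\theta)>0$, then $f(h_s|\theta)>0$ for every initial segment $h_s$, so all of them are full. Iterating the last display with (a) gives $\rho(h)=\rho_{\xi\circ\gamma}(h)$. Therefore $F(\theta,h)z(h,e)=F_{\xi\circ\gamma}(\theta,h)\gamma(h,e)$ for all $(\theta,h,e)$, and $G^*=Fz=F_{\xi\circ\gamma}\,\gamma$.\qed

\begin{thebibliography}{99}

\bibitem[Blackwell(1951)]{B51}
Blackwell, D. (1951): ``Comparison of experiments,'' in \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, 93--102.

\bibitem[Blackwell(1953)]{B53}
Blackwell, D. (1953): ``Equivalent comparisons of experiments,'' \emph{Annals of Mathematical Statistics}, 24, 265--272.

\bibitem[Blackwell(1956)]{B56}
Blackwell, D. (1956): ``An analog of the minimax theorem for vector payoffs,'' \emph{Pacific Journal of Mathematics}, 6, 1--8.

\bibitem[Cr\'emer(1982)]{Cremer}
Cr\'emer, J. (1982): ``A simple proof of Blackwell's `comparison of experiments' theorem,'' \emph{Journal of Economic Theory}, 27, 439--443.

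\bibitem[de Oliveira(2018)]{deO}
de Oliveira, H. (2018): ``Blackwell's informativeness theorem using diagrams,'' \emph{Games and Economic Behavior}, 109, 126--131.

\bibitem[Derman and Strauch(1966)]{DS}
Derman, C. and R. E. Strauch (1966): ``A note on memoryless rules for controlling sequential control processes,'' \emph{Annals of Mathematical Statistics}, 37, 276--278.

\bibitem[Koller and Megiddo(1992)]{KM}
Koller, D. and N. Megiddo (1992): ``The complexity of two-person zero-sum games in extensive form,'' \emph{Games and Economic Behavior}, 4, 528--552.

\bibitem[Le Cam(1964)]{LeCam}
Le Cam, L. (1964): ``Sufficiency and approximate sufficiency,'' \emph{Annals of Mathematical Statistics}, 35, 1419--1455.

\bibitem[Leshno and Spector(1992)]{LS}
Leshno, M. and Y. Spector (1992): ``An elementary proof of Blackwell's theorem,'' \emph{Mathematical Social Sciences}, 25, 95--98.

\bibitem[Perez-Richet(2017)]{PR}
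Perez-Richet, E. (2017): ``A proof of Blackwell's theorem,'' working paper, hal-03393159.

\bibitem[Renou and Venel(2024)]{RV}
Renou, L. and X. Venel (2024): ``Comparing experiments in discounted problems,'' arXiv:2405.16458.

\bibitem[von Stengel(1996)]{vS}
von Stengel, B. (1996): ``Efficient computation of behavior strategies,'' \emph{Games and Economic Behavior}, 14, 220--246.

\bibitem[Wang(2026)]{Wang}
Wang, Z. (2026): ``Complementary information sources,'' arXiv:2609.29066.

\bibitem[Whitmeyer and Williams(2024)]{WW}
Whitmeyer, M. and C. Williams (2024): ``Comparisons of sequential experiments for additively separable problems,'' arXiv:2405.13709.

\end{thebibliography}
\end{document}
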